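\documentclass[12pt]{amsart}

\usepackage{enumerate, amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\kb}{\overline{\bk}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\df}[1]{{\bf \textsf{#1}}}
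\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title[Stable trivectors and theta divisors]{Stable trivectors as products of four theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rains and Sam showed that, over any field, stable trivectors in nine variables correspond to genus 2 curves with a Weierstrass point and an unobstructed 3-covering of the Jacobian. We give a short proof, valid in every characteristic, by writing down the divisor that the trivector cuts out on the third power of the covering surface.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Rains and Sam \cite[Theorem 5.5]{RS}, so we start with the setting of that theorem. Let $V$ be a vector space of dimension $9$ over a field $\bk$. Contracting a trivector $\gamma \in \bigwedge^3 V$ with a point of $\bP(V^*)$ gives an alternating bilinear form, and the points where this form has rank at most $4$ make up a scheme $X(\gamma)$. For a general complex trivector, Gruson, Sam and Weyman \cite{GSW} found that $X(\gamma)$ is an abelian surface, and Gruson and Sam \cite{GS} located its theta divisors. Rains and Sam extended the construction to every stable $\gamma$ over every field. It produces:
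\begin{itemize}
\item a smooth genus $2$ curve $C$ and a rational Weierstrass point $P$ on it, and
\item a $3$-covering $\psi \colon X(\gamma) \to \rJ(C)$ of the Jacobian, whose class in $\rH^1(\bk; \rJ(C)[3])$ becomes trivial in $\rH^1(\bk; \PGL(V))$.
\end{itemize}
Their theorem, which is Theorem~\ref{thm:main} below, says that this is a bijection from the stable $\PGL(V)$-orbits in $\bP(\bigwedge^3 V)$ to the isomorphism classes of such triples $(C,P,\psi)$.

Our proof rests on one formula. Let $\theta$ be an equation for the theta divisor determined by $P$, and take $V = \rH^0(\rJ(C); 3\Theta)$. Then
\begin{equation} \label{eqn:product}
\gamma(x,y,z) = \theta(x-y)\,\theta(x-z)\,\theta(y-z)\,\theta(x+y+z)
\end{equation}
is an element of $V \otimes V \otimes V$. We use this in three ways. It constructs the trivector of $(C,P)$. It shows that there are no other stable trivectors, because the factor $\theta(x-y)$ survives in all of them by a dimension count, and the first three factors leave no choice for the fourth. Finally, its divisor makes sense on any $3$-covering, which takes care of arbitrary ground fields.

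The proof in \cite{RS} draws on Vinberg theory, a Borel--Weil--Bott calculation, an explicit family of normal forms, the results of \cite{GS, GSW}, lifting to characteristic $0$, the classification of surfaces, and representations of Heisenberg group schemes. Romano and Thorne \cite{RT} study the orbits in characteristic $0$ through the Lie algebra of type $\mathrm{E}_8$. The work closest to ours is that of Fisher and Radi\v{c}evi\'c \cite[Part 1]{FR}, who give a self-contained treatment, in all characteristics, of the trivectors for which $X(\gamma)$ is a smooth surface. Their route passes through an algorithm that reduces $\gamma$ to one of three normal forms, an involution on the Hilbert scheme of pairs of points, and an algorithm for the group law. We need none of these tools, and we assume no earlier result about trivectors. The general theorems that we quote are listed in \S\ref{ss:facts}. On the other hand, we obtain no normal forms or algorithms.

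Several ingredients have earlier sources. Formula \eqref{eqn:product} is a genus $2$ analogue of the $3 \times 3$ Frobenius--Stickelberger determinant \cite{FS}. That the linear form $\gamma(x,y,-)$ cuts out three theta divisors is due to Benedetti, Manivel and Tanturri \cite[\S 6]{BMT}; see also \cite[Theorem 2.9]{FR}. That it vanishes when $\theta(x-y)=0$ underlies \cite[\S 4]{RS} and \cite[Theorem 2.3]{FR}. So we do not claim the shape of \eqref{eqn:product} as new. Our contribution is the short derivation of the whole theorem from it. Other borrowed ideas are credited where they occur.

The paper is arranged as follows. In \S\ref{sec:disc}, we construct the invariant that will turn out to detect stability. In \S\ref{sec:locus}, we study the family of schemes $X(\gamma)$ by linear algebra. In \S\ref{sec:product}, we go from curves to trivectors, and in \S\ref{sec:bijection}, we show that every stable trivector is obtained and descend to $\bk$.

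\subsection{Notation}

Until \S\ref{ss:descent}, $\bk$ is algebraically closed, of any characteristic. We write $\bP^8$ for the space of lines in $V^*$, and use the same letter for a point and a vector spanning it. We regard $\gamma \in \bigwedge^3 V$ as an alternating trilinear form on $V^*$, and put
\[
\Phi(x) = \gamma(x,-,-), \qquad \gamma(x,y) = \gamma(x,y,-) \in V.
\]
For a subspace $A \subset V^*$, let $\gamma(A,A) \subset V$ be the span of all $\gamma(a,b)$ with $a,b \in A$. The scheme $X(\gamma) \subset \bP^8$ is defined by the $6 \times 6$ Pfaffians of $\Phi$. A trivector is \df{stable} if, over an algebraic closure, its $\SL(V)$-orbit is closed and its stabilizer is finite. Cohomology of group schemes is flat cohomology.

On an abelian surface $J$, we write $\Theta_a = \Theta + a$ for the translate of a divisor, and $\delta(x,y) = x-y$. The maps $p_i, m_{ij}, \delta_{ij}, \sigma \colon J^3 \to J$ send $(x_1,x_2,x_3)$ to $x_i$, $x_i+x_j$, $x_i-x_j$, and $x_1+x_2+x_3$.

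\section{Preliminaries} \label{sec:disc}

\subsection{Standard facts} \label{ss:facts}

Let $\Theta$ be an effective divisor with $\Theta^2 = 2$ on an abelian surface $J$. We use the following without comment (see \cite{mumford}). The map $a \mapsto [\Theta_a - \Theta]$ is an isomorphism $J \to \Pic^0(J)$. For $n \ge 1$, a line bundle numerically equivalent to $n\Theta$ is a translate of $\cO(n\Theta)$ and has $\rh^0 = n^2$, and it is very ample if $n = 3$. If $\Theta$ is symmetric, then the theorem of the cube gives linear equivalences
\begin{equation} \label{eqn:cube}
\sigma^*\Theta \sim \sum_{i<j} m_{ij}^*\Theta - \sum_i p_i^*\Theta, \qquad m_{ij}^*\Theta + \delta_{ij}^*\Theta \sim 2p_i^*\Theta + 2p_j^*\Theta.
\end{equation}
Besides these facts and the Hodge index theorem, we quote four classical results.

\begin{enumerate}[\indent \rm (A)]
\item (Weil \cite[Satz 2]{weil}) A divisor $\Theta$ as above is either a sum of two smooth genus $1$ curves, or a smooth genus $2$ curve whose inclusion induces an isomorphism $\rJ(\Theta) \cong J$.

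\item (Grothendieck \cite[Theorem 6.14]{GIT}) A smooth projective morphism with a section, over a connected noetherian base, is an abelian scheme as soon as one geometric fiber is an abelian variety with that section as its origin.

\item (Zariski \cite[\S 4.3]{EGA}) If a proper surjection from an irreducible variety to a normal variety has geometrically connected generic fiber, then all of its fibers are connected.

\item An abelian surface embedded in $\bP^4$ has degree $10$. This is the self-intersection formula \cite[Appendix A, Example 4.1.3]{hartshorne}.
\end{enumerate}

\subsection{The discriminant}

Call a subspace $A \subset V^*$ \df{null} for $\gamma$ if $\gamma(A,A) = 0$. Let $Z \subset \bigwedge^3 V$ be the set of trivectors with a $3$-dimensional null subspace, and let $U$ be its complement. The set $Z$ is the one considered in \cite[Proposition 2.12]{RS}. The commutator in the next proof is a device familiar from Strassen's work on tensors \cite{strassen}.

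\begin{proposition} \label{prop:disc}
$Z$ is the zero locus of an $\SL(V)$-invariant polynomial $\Delta$.
\end{proposition}

\begin{proof}
For a given $A \in \Gr(3,V^*)$, being null imposes $1 + 3 \cdot 6 = 19$ linear conditions on $\gamma$. So the pairs $(A,\gamma)$ with $A$ null form a vector bundle of total dimension $18 + 84 - 19 = 83$, which maps properly onto $Z$. It is enough to find a fiber of this map with an isolated point. Then $Z$ is an irreducible hypersurface, and its equation is invariant because $\SL(V)$ has no nontrivial characters.

Write $V^* = A \oplus B \oplus B^*$ with $A = \langle a_1,a_2,a_3 \rangle$ and $B = \bk^3$. Let $N_1$ be the $3 \times 3$ identity matrix, $N_2$ a diagonal matrix with distinct entries, and $N_3$ the matrix of a $3$-cycle. Then $N_2N_3 - N_3N_2$ is an invertible monomial matrix. Define $\gamma \in A^* \otimes B^* \otimes B \subset \bigwedge^3 V$ by $\gamma(a_i,b,\beta) = \beta N_i b$, so that $A$ is null. A first order deformation of $A$, with basis $a_i + \varepsilon(b_i + \beta_i)$, is null exactly when
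\[
N_i b_j = N_j b_i, \qquad \beta_j N_i = \beta_i N_j \qquad \text{for all $i,j$.}
\]
These equations give $b_j = N_j b_1$ and $\beta_j = \beta_1 N_j$, and say that the commutator kills $b_1$ and $\beta_1$. So the deformation is trivial, and $A$ is isolated in the fiber over $\gamma$.
\end{proof}

\begin{lemma} \label{lem:limits}
\begin{enumerate}[\rm (a)]
\item No element of $Z$ is stable.
\item If $\gamma$ restricts to zero on a $6$-dimensional subspace of $V^*$, then $\gamma \in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a splitting $V^* = A \oplus B$ with $\dim A = 3$, write $\gamma = \gamma_0 + \dots + \gamma_3$ with $\gamma_i \in \bigwedge^i A^* \otimes \bigwedge^{3-i} B^*$. The torus in $\SL(V)$ acting by $t^{-2}$ on $A^*$ and by $t$ on $B^*$ multiplies $\gamma_i$ by $t^{3-3i}$. In (a) we can arrange that $\gamma_2 = \gamma_3 = 0$, and in (b) that $\gamma_0 = 0$. In both cases $\gamma_1$ is in the orbit closure of $\gamma$. Now (a) holds because $\gamma_1$ has infinite stabilizer. For (b), note that $A$ is null for $\gamma_1$, so $\Delta(\gamma) = \Delta(\gamma_1) = 0$.
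\end{proof}

\section{The family of rank $4$ loci} \label{sec:locus}

Let $\cX \subset \bigwedge^3 V \times \bP^8$ be the family of all the schemes $X(\gamma)$. A subscript $U$ denotes restriction to $U$. The next two statements adapt the tangent space calculation of \cite[Lemma 3.1]{RS}; compare also \cite[\S 3]{FR}.

\begin{lemma} \label{lem:local}
Suppose that $\Phi(x)$ has rank $4$ and that its kernel $K$ satisfies $\dim \gamma(K,K) \ge 6$. Then $\cX \to \bigwedge^3 V$ is smooth of relative dimension $2$ at $(\gamma,x)$.
\end{lemma}

\begin{proof}
Since $x \in K$, the space $\gamma(K,K)$ is spanned by the six linear forms $\gamma(a,b)$, where $\{a,b\}$ runs over the pairs in a basis of $K/x$. So these forms are independent. Near $(\gamma,x)$, view $\Phi$ as a form on the rank $8$ bundle $V^*/\cO(-1)$. Its matrix has $4 \times 4$ blocks $\left(\begin{smallmatrix} M & Q \\ -Q^T & N \end{smallmatrix}\right)$, where $N$ is invertible and $M,Q$ vanish at $(\gamma,x)$. After splitting off $N$, we see that $\cX$ is cut out by the six entries above the diagonal of $M + QN^{-1}Q^T$. Their differentials along $\bP^8$ are those of the entries of $M$, which are the six forms above. Now apply the Jacobian criterion.
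\end{proof}

\begin{proposition} \label{prop:smooth}
If $\gamma \in U$, then $\Phi$ has rank at least $4$ at every point of $\bP^8$. The morphism $\cX_U \to U$ is smooth of relative dimension $2$.
\end{proposition}

\begin{proof}
Let $x \in X(\gamma)$ and $K = \ker \Phi(x)$, and define $\mu \colon \bigwedge^2(K/x) \to V$ by $a \wedge b \mapsto \gamma(a,b)$. The kernel of $\mu$ contains no nonzero $a \wedge b$, since $\langle x,a,b \rangle$ would be null.

Suppose that it contains $a \wedge b + c \wedge d$, where $W = \langle a,b,c,d \rangle$ has dimension $4$. Evaluating $\gamma(a,b) + \gamma(c,d) = 0$ at $a,b,c,d$ shows that $\gamma$ restricts to zero on $\langle x,a,b,c,d \rangle$. So $\mu(\bigwedge^2 W)$ lies in the $4$-dimensional annihilator of this subspace, and $\ker \mu \cap \bigwedge^2 W$ has dimension at least $2$. It therefore meets the Pl\"ucker quadric, which we have just excluded.

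Thus $\ker \mu$ contains no nonzero bivector of rank at most $4$. If $K/x$ had a $6$-dimensional subspace $W$, then $\ker \mu \cap \bigwedge^2 W$ would have dimension at least $15 - 9$, and the Pfaffian would have a nontrivial zero on it. So $\dim K = 5$ and $\mu$ is injective, and Lemma~\ref{lem:local} applies.
\end{proof}

Let $\cY = \{(\gamma,x,y) \mid x,y \in X(\gamma)\}$ be the fiber square of $\cX$ over $\bigwedge^3 V$. It is the disjoint union of the diagonal copy of $\cX$ and the two sets
\[
\cD^\circ = \{x \ne y,\ \gamma(x,y) = 0\}, \qquad \cY^\circ = \{\gamma(x,y) \ne 0\}.
\]

\begin{lemma} \label{lem:count}
$\cX$, $\cD^\circ$, and $\cY^\circ$ are irreducible, of dimensions $86$, $87$, and $88$.
\end{lemma}

\begin{proof}
For $r$ even, the bivectors of rank at most $r$ in an $n$-dimensional space form an irreducible variety of codimension $\binom{n-r}{2}$. Since $\GL(V)$ is transitive on points and on pairs of distinct points of $\bP^8$, we may fix the points and examine the conditions on $\gamma$. For one point $x$, the form $\Phi(x)$ on $V^*/x$ is arbitrary, so $\cX$ is irreducible of dimension $84 + 8 - 6$.

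For two points, take a basis $e_1,\dots,e_9$ of $V$ whose dual basis begins with $x,y$, and write
\[
\gamma = e_1 \wedge e_2 \wedge \ell + e_1 \wedge \alpha + e_2 \wedge \beta + \tau,
\]
where $\ell,\alpha,\beta,\tau$ involve only $e_3,\dots,e_9$. Then $\gamma(x,y) = \ell$, $\Phi(x) = e_2 \wedge \ell + \alpha$, and $\Phi(y) = -e_1 \wedge \ell + \beta$. On $\cD^\circ$, the conditions are that $\ell = 0$ and that $\alpha,\beta$ have rank at most $4$. They define an irreducible set of codimension $7+3+3 = 13$. If $\ell \ne 0$, then $\rank \Phi(x) = 2 + \rank(\alpha \bmod \ell)$, and likewise for $y$. So on $\cY^\circ$, two independent bivectors in a $6$-dimensional space must have rank at most $2$, which defines an irreducible set of codimension $6+6 = 12$. Subtract these codimensions from $84 + 16$.
\end{proof}

\section{A product formula for trivectors} \label{sec:product}

For a symmetric effective divisor $\Theta$ with $\Theta^2=2$ on an abelian surface $J$, define a divisor $T$ on $J^3$ by
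\begin{equation} \label{eqn:T}
T = \delta_{12}^*\Theta + \delta_{13}^*\Theta + \delta_{23}^*\Theta + \sigma^*\Theta.
\end{equation}
It is invariant under permutations of the factors, and \eqref{eqn:cube} gives
\begin{equation} \label{eqn:classT}
T \sim 3p_1^*\Theta + 3p_2^*\Theta + 3p_3^*\Theta.
\end{equation}

Now let $P$ be a Weierstrass point on a smooth genus $2$ curve $C$. Take $J = \rJ(C)$ and $\Theta = \{[p - P] \mid p \in C\}$. This curve contains $0$, and it is symmetric because $2P$ is canonical. Identify $V$ with $\rH^0(J; 3\Theta)$, so that $J \subset \bP^8$. By \eqref{eqn:classT} and the K\"unneth formula, $T$ is the divisor of a tensor
\[
\gamma = \gamma_{C,P} \in V \otimes V \otimes V,
\]
which is unique up to a scalar. This is the meaning of \eqref{eqn:product}.

Dividing out the first factor, we can write $\gamma(x,y) = \theta(x-y)\, s(x,y)$ locally on $J \times J$. Here $\theta$ is a local equation of $\Theta$, and $s(x,y) \in V$ is a nonzero section with divisor
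\[
\Theta_x + \Theta_y + \Theta_{-x-y}.
\]
In particular,
\begin{equation} \label{eqn:incidence}
\text{the zero scheme of $\gamma(x,y)$ in $J \times J$ is $\delta^*\Theta$.}
\end{equation}

\begin{lemma} \label{lem:alt}
$\gamma_{C,P}$ is alternating.
\end{lemma}

\begin{proof}
Each transposition preserves $T$, so it multiplies $\gamma$ by $\pm 1$. Suppose that the characteristic is not $2$ and that $\gamma$ is symmetric in two arguments, say the first two. Fix a general $z \in J$ and trivialize $\cO(3\Theta)$ near $0$. Then $\gamma(x,y,z)$ is a symmetric function of $(x,y)$ that vanishes on the diagonal, so its differential at $(0,0)$ is zero. This is impossible, since it is a local equation of the smooth divisor $\delta^*\Theta$.

So in all characteristics, each transposition multiplies $\gamma$ by $-1$. It follows that $v \mapsto \gamma(v,v)$ is additive, and that its zeros form a linear subspace of $V^*$. By \eqref{eqn:incidence} this subspace contains the cone over $J$, so it is $V^*$.
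\end{proof}

\begin{lemma} \label{lem:component}
$J$ is an open and closed subscheme of $X(\gamma_{C,P})$.
\end{lemma}

\begin{proof}
It suffices to check the hypotheses of Lemma~\ref{lem:local} at each $x \in J$. Since $\rh^0(3\Theta - \Theta_x) = 4$, the curve $\Theta_x$ spans a $\bP^4$. By \eqref{eqn:incidence} it lies in $\bP(K)$, where $K = \ker \Phi(x)$, so $\rank \Phi(x) \le 4$. The image of $\Phi(x)$ contains $s(x,y)$ for general $y \in J$, and hence for all $y \in J$. In the same way, since $\delta(\Theta \times \Theta) = J$, the space $\gamma(K,K)$ contains $s(y,z)$ for all $y,z \in \Theta_x$.

Let $y,z \in \Theta_x$ be general. The sections $s(x,y)$ and $s(x,z)$ have different divisors. Both vanish at $y+z-x$, which is a general point of $J$ and so is not a zero of $s(x,x)$. Hence $s(x,x)$, $s(x,y)$, $s(x,z)$ are independent. This shows that $\Phi(x)$, whose rank is even, has rank $4$. It also shows that restriction from $\gamma(K,K)$ to the curve $\Theta_x$ has a kernel of dimension at least $3$.

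The section $s(y,z)$ vanishes at $y$ and $z$, but not on all of $\Theta_x$. So the image of this restriction map has a nonzero element vanishing at two general points, and its dimension is at least $3$ as well. Thus $\dim \gamma(K,K) \ge 6$.
\end{proof}

To rule out other components we use the fiber square, as in the usual proof of Bertini's irreducibility theorem \cite{jouanolou}.

\begin{lemma} \label{lem:connected}
$X(\gamma)$ is nonempty and connected for every $\gamma \in \bigwedge^3 V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:component}, some fiber of the proper map $\cX \to \bigwedge^3 V$ has a $2$-dimensional component. As $\cX$ is irreducible of dimension $86$, the map is surjective, and its geometric generic fiber has pure dimension $2$. Suppose that this fiber has distinct irreducible components $F$ and $F'$. Then $F \times F$ and $F \times F'$ are not Galois conjugate, so the closures of their images in $\cY$ are distinct irreducible subsets of dimension $88$. By Lemma~\ref{lem:count} there is only one such subset. So the geometric generic fiber is irreducible, and (C) applies.
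\end{proof}

\begin{proposition} \label{prop:curve}
$X(\gamma_{C,P}) = J$ as schemes, and $\gamma_{C,P} \in U$.
\end{proposition}

\begin{proof}
The first claim follows from the last two lemmas. Suppose that $A$ is null of dimension $3$. For $a \in A$, the form $\Phi(a)$ factors through the $6$-dimensional space $V^*/A$. So the set $J \cap \bP(A)$ is defined in the plane $\bP(A)$ by one Pfaffian, and it contains an irreducible curve $\Gamma$. If $x \in \Gamma$, then \eqref{eqn:incidence} gives $\Gamma \subset \Theta_x$, so $\Gamma = \Theta_x$. But $\Theta_x$ spans a $\bP^4$.
\end{proof}

\section{Assembling the bijection} \label{sec:bijection}

\subsection{Algebraically closed fields}

\begin{proposition} \label{prop:all}
For every $\gamma \in U$, there are a pair $(C,P)$ and an isomorphism $V \cong \rH^0(\rJ(C); 3\Theta)$ that takes $\gamma$ to a multiple of $\gamma_{C,P}$.
\end{proposition}

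\begin{proof}
Let $\gamma'$ be the trivector of any one pair $(C',P')$. It lies in $U$ by Proposition~\ref{prop:curve}. The projection $\cY_U \to \cX_U$ is smooth and projective, it has the diagonal as a section, and its base is connected. Its fibers above $\gamma'$ are $\rJ(C')$. So by (B), we may identify $X = X(\gamma)$ with an abelian surface $J$. Let $H$ be its hyperplane class.

\emph{Step 1: the theta divisor.} The variety $\cY_U$ is smooth of dimension $88$. By Lemma~\ref{lem:count}, the reduced closure $\cD$ of $\cD^\circ_U$ in it is a Cartier divisor. It is symmetric in $x$ and $y$, and $\gamma(x,y)$ vanishes on it. It does not contain the fiber $X \times X$, since otherwise the span of $X$ would be null. So it restricts to an effective divisor $D$ on $X \times X$, contained in the zero scheme of $\gamma(x,y)$. In the case of $\gamma'$, that zero scheme is the integral divisor \eqref{eqn:incidence}, and $D$ contains all of its points off the diagonal, so the two are equal.

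Intersection numbers are constant over the connected base $U$, so we can compute them at $\gamma'$. With $H_1,H_2$ the pullbacks of $H$ to $X \times X$, we get
\[
H^2 = 18, \qquad \cO(D)|_{\rm diag} \cdot H = 0, \qquad D \cdot H_1 \cdot H_2^2 = 18 \cdot 6, \qquad D^2 \cdot H_2^2 = 18 \cdot 2.
\]
The fibers of $\delta$ are the translates of the diagonal, so $\cO(D)$ has degree $0$ on each of them with respect to $H_2$. Each fiber is therefore contained in $D$ or disjoint from it. Hence $D = \delta^*\Theta$ for an effective divisor $\Theta$ on $J$, which is symmetric because $D$ is. The last two numbers say that $\Theta \cdot H = 6$ and $\Theta^2 = 2$. Thus $(H - 3\Theta) \cdot H = (H - 3\Theta)^2 = 0$, and by the Hodge index theorem $H$ is numerically equivalent to $3\Theta$. Changing the identification $X = J$ by a translation does not affect $\delta$, so we may assume that $H \sim 3\Theta$.

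\emph{Step 2: the product formula.} By (D), the span of $X$ in $V^*$ has dimension at least $6$. So by Lemma~\ref{lem:limits}(b), $\gamma$ does not vanish identically on $X^3$. Its divisor there contains each of the three divisors $\delta_{ij}^*\Theta$. No two of these share a component, so it contains their sum. By \eqref{eqn:classT}, the remainder is linearly equivalent to $\sigma^*\Theta$. Since $\rh^0(J^3; \sigma^*\Theta) = \rh^0(J; \Theta) = 1$, the remainder is equal to $\sigma^*\Theta$. So the divisor of $\gamma$ is $T$.

\emph{Step 3: the curve.} As $\gamma$ is alternating, $(0,0,z) \in T$ for every $z$. Taking $z \notin \Theta$ shows that $0 \in \Theta$. A genus $1$ component $E$ of $\Theta$ through $0$ would be a subgroup of $J$. Then $E \times E \subset D$, and $E$ would span a null subspace of dimension at least $3$, contrary to $\gamma \in U$. So by (A), $C = \Theta$ is a smooth genus $2$ curve with Jacobian $J$. Put $P = 0$. The symmetry of $\Theta$ says that each $p \in C$ satisfies $p + q \sim 2P$ for some $q \in C$, so $P$ is a Weierstrass point.

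By Step 2, the restriction map $V \to \rH^0(J; 3\Theta)$ takes $\gamma$ to a nonzero multiple of $\gamma_{C,P}$. If it were not surjective, then $\gamma_{C,P}$ would have a point of rank $0$, which Propositions~\ref{prop:curve} and~\ref{prop:smooth} forbid. Both spaces have dimension $9$, so the map is an isomorphism.
\end{proof}

Stability now follows by Mumford's argument for smooth hypersurfaces \cite[Proposition 4.2]{GIT}.

\begin{corollary} \label{cor:stable}
$U$ is the set of stable trivectors.
\end{corollary}

\begin{proof}
Stable trivectors lie in $U$ by Lemma~\ref{lem:limits}(a). Let $\gamma \in U$, and let $G$ be the reduced identity component of its stabilizer in $\SL(V)$. A morphism from a connected linear algebraic group to an abelian variety is constant, so $G$ fixes every point of $X(\gamma)$. This surface is irreducible and spans $\bP^8$, so $G$ consists of scalars and is trivial. Hence all orbits in $U$ have the same dimension. The closure of such an orbit stays in $U$, because $\Delta$ is constant on it, so the orbit is closed.
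\end{proof}

\subsection{Arbitrary fields} \label{ss:descent}

From now on $\bk$ is any field, with algebraic closure $\kb$. Let $(C,P)$ be defined over $\bk$, and let $\Theta \subset J = \rJ(C)$ be as in \S\ref{sec:product}. A \df{$3$-covering} is a $J$-torsor $X$ with a morphism $\psi \colon X \to J$ such that $\psi(x+a) = \psi(x) + 3a$. It is the twist of $J$ by the $J[3]$-torsor $\psi^{-1}(0)$, and in this way $3$-coverings are classified by $\rH^1(\bk; J[3])$. We identify $X_{\kb}$ with $J_{\kb}$ by taking a point of $\psi^{-1}(0)$ as origin, so that $\psi$ becomes multiplication by $3$.

The group scheme $J[3]$ preserves the class of $3\Theta$. So this class on $X_{\kb}$ does not depend on the chosen origin, and the translation action of $J[3]$ extends to $\bP(\rH^0(J;3\Theta)^*)$. This action defines the map $\rH^1(\bk; J[3]) \to \rH^1(\bk; \PGL(V))$. The following description of its kernel is standard; see \cite{CFOSS} for the case of elliptic curves. We will use that two line bundles on a proper, geometrically integral variety are isomorphic if they become so over $\kb$.

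\begin{lemma} \label{lem:obstruction}
The class of $\psi$ is trivial in $\rH^1(\bk; \PGL(V))$ if and only if $X$ has a line bundle $\cL$ with $\cL_{\kb} \cong \cO(3\Theta)$. Such an $\cL$ is unique up to isomorphism.
\end{lemma}

\begin{proof}
Twisting $J \subset \bP^8$ by $\psi^{-1}(0)$ embeds $X$ in the Brauer--Severi variety $S$ that represents the image of the class of $\psi$. If $S \cong \bP^8$, take $\cL = \cO_X(1)$. Conversely, $\cL$ gives a second embedding $X \subset \bP^8$, and over $\kb$ there is an isomorphism $S \to \bP^8$ that is the identity on $X$. Since $X$ is embedded by a complete linear system, there is at most one such isomorphism over any $\bk$-algebra, in particular over $\kb \otimes_\bk \kb$. So it is defined over $\bk$, by faithfully flat descent. Uniqueness of $\cL$ is the fact recalled above.
\end{proof}

We can now describe the construction of \cite[\S 3]{RS}. Let $\gamma \in \bigwedge^3 V$ be stable, let $X = X(\gamma)$, and let $D \subset X \times X$ be the zero scheme of $\gamma(x,y)$. By Corollary~\ref{cor:stable}, Propositions~\ref{prop:all} and~\ref{prop:curve}, and \eqref{eqn:incidence}, there is a marked curve over $\kb$, with Jacobian $\overline{J}$, such that
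\begin{equation} \label{eqn:model}
(X,\ \cO_X(1),\ D)_{\kb} \cong (\overline{J},\ \cO(3\Theta),\ \delta^*\Theta).
\end{equation}
Moreover $V = \rH^0(X; \cO_X(1))$, and \eqref{eqn:model} takes the divisor of $\gamma$ on $X^3$ to $T$. The objects below are defined over $\bk$ and their formation commutes with field extension, so their properties can be read off from \eqref{eqn:model}.

\begin{itemize}
\item The identity component $J$ of the group scheme $\Aut(X)$ is an abelian surface, the Albanese variety of $X$, and $X$ is a $J$-torsor. So there is a difference map $\delta \colon X \times X \to J$.

\item The scheme-theoretic image $C = \delta(D)$ is a smooth genus $2$ curve, $P = 0$ is a Weierstrass point on it, and the inclusion identifies $\rJ(C)$ with $J$. The fibers of $D$ over $X$ are the curves $C_x = X \cap \bP(\ker \Phi(x)) = C + x$.

\item The map $a \mapsto [C_{x+a} - C_x]$ is independent of $x$ and identifies $J$ with $\Pic^0(X)$. Put $\psi(x) = [\cO_X(3C_x) \otimes \cO_X(-1)] \in J$. Under \eqref{eqn:model} we have $\psi(x) = 3x$, so $\psi$ is a $3$-covering, and $\cO_X(1)$ is a line bundle as in Lemma~\ref{lem:obstruction}.
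\end{itemize}

Thus $(C,P)$ is the common $\bk$-model of the marked curves $(C_x,x)$. In \cite{RS} the passage to this model is phrased in terms of $\psi$. We have followed \cite[Theorem 2.8]{FR} in using $\delta$, which maps each $C_x$ isomorphically onto $C$.

\begin{theorem}[Rains--Sam] \label{thm:main}
Let $\bk$ be any field. The construction $\gamma \mapsto (C,P,\psi)$ is a bijection from the set of stable $\PGL(V)$-orbits in $\bP(\bigwedge^3 V)$ to the set of $\bk$-isomorphism classes of triples consisting of a smooth genus $2$ curve $C$, a Weierstrass point $P \in C(\bk)$, and a class
\[
\psi \in \ker\big(\rH^1(\bk; \rJ(C)[3]) \to \rH^1(\bk; \PGL(V))\big).
\]
\end{theorem}

\begin{proof}
The isomorphism class of the triple depends only on the orbit of $[\gamma]$, and $\psi$ lies in the kernel by Lemma~\ref{lem:obstruction}. We construct the inverse map.

Given a triple, let $\psi \colon X \to J$ be the $3$-covering and let $\cL$ be the line bundle of Lemma~\ref{lem:obstruction}. The maps $\delta_{ij} \colon X^3 \to J$ are defined over $\bk$, and so is
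\[
\sigma(x,y,z) = \psi(x) + (y-x) + (z-x),
\]
which becomes $x+y+z$ over $\kb$. So \eqref{eqn:T} defines a divisor $T$ on $X^3$. By \eqref{eqn:classT}, we have $\cO(T) \cong \cL \boxtimes \cL \boxtimes \cL$ over $\kb$, and hence over $\bk$. After we choose an isomorphism $\rH^0(X; \cL) \cong V$, an equation for $T$ is a tensor $\gamma \in V^{\otimes 3}$, unique up to $\bk^\times$. Over $\kb$ it is $\gamma_{C,P}$. So it is alternating by Lemma~\ref{lem:alt}, and stable by Proposition~\ref{prop:curve} and Corollary~\ref{cor:stable}. The orbit of $[\gamma]$ depends only on the isomorphism class of the triple.

For this $\gamma$ we have $X(\gamma) = X$ and $D = \delta^*\Theta$, by Proposition~\ref{prop:curve} and \eqref{eqn:incidence}. So its marked curve is $(\Theta,0) \cong (C,P)$. Its covering map is $\psi$, since both maps become multiplication by $3$ over $\kb$. Thus we recover the triple.

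In the other direction, suppose that the triple comes from a stable $\gamma$. Then we may take $\cL = \cO_X(1)$ and $\rH^0(X; \cL) = V$. The divisor of $\gamma$ on $X^3$ equals $T$ over $\kb$, and hence over $\bk$. Thus we recover $[\gamma]$.
\end{proof}

\end{document}
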